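# A Muckenhoupt theorem for the bilinear Hilbert transform on variable Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a condition of Muckenhoupt type that is necessary for the bilinear Hilbert transform, its maximal truncation, or Calderón's maximal operator to be bounded on weighted variable Lebesgue spaces. For weights with logarithmic smoothness of order $\gamma$, the condition is also sufficient after a loss of size $1/\gamma$ in the power of the weights, and this rate is sharp. The result is new for constant exponents as well. We give two applications in which there is no loss. We determine the log-Hölder exponents for which the unweighted inequalities hold. We also show that, for powers of the distance to the Cantor set, the class $A_{\vec p}$ characterizes boundedness exactly when the slope of the operator is irrational.

## 1. Introduction

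This paper concerns necessary and sufficient conditions for weighted estimates for the bilinear Hilbert transform. We begin with the results that serve as our model, postponing most definitions to Section 2.

By the theorems of Muckenhoupt [17] and of Hunt, Muckenhoupt and Wheeden [12], the maximal operator and the Hilbert transform are bounded on a weighted $L^p$ space, $1<p<\infty$, precisely when the averages over single intervals are uniformly bounded there. Lerner *et al.* [15] found the corresponding class $A_{\vec p}$ for bilinear Calderón–Zygmund theory. Cruz-Uribe, Fiorenza and Neugebauer [4] extended Muckenhoupt's theorem to log-Hölder variable exponents. Cruz-Uribe and Guzmán [5] unified these two results. Their class $\mathcal A_{\vec p(\cdot)}$ is described by averaging operators, characterizes the boundedness of $\sup_Q\langle |f_1|\rangle_Q\langle |f_2|\rangle_Q\chi_Q$, and suffices for bilinear Calderón–Zygmund operators.

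The bilinear operators proposed by Calderón are too singular for that theory. For a slope $\alpha\in\mathbb R\setminus\{0,1\}$ they are
$$
H(f_1,f_2)(x)=\mathrm{p.v.}\!\int f_1(x-t)f_2(x-\alpha t)\,\frac{dt}{t},
$$
$$
\mathcal M(f_1,f_2)(x)=\sup_{r>0}\frac1{2r}\int_{-r}^r|f_1(x-t)f_2(x-\alpha t)|\,dt .
$$
We write $H^*$ for the supremum of the absolute values of the truncations of $H$ to $r<|t|<r'$. Unweighted bounds into $L^p$, $p>2/3$, are due to Lacey and Thiele [14] and Lacey [13]. Recent preprints [1, 21, 22] reach $p>1/2$.

The first weighted bounds for $H$ were proved by Culiuc, Di Plinio and Ou [7]. They were extended by Cruz-Uribe and Martell [6], Benea and Muscalu [2], and Li, Martell and Ombrosi [16]. Nieraeth [18] transferred such bounds to more general function spaces, including variable Lebesgue spaces. These papers give sufficient conditions, in terms of subclasses of $A_{\vec p}$ that arise from sparse domination and limited range extrapolation.

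Our aim is to start instead from a condition that is necessary: the uniform boundedness of the single-interval averages of $|f_1(x-t)f_2(x-\alpha t)|$. For a large class of weights we prove that it is sufficient, up to an arbitrarily small change in the power of the weights. We also determine how much smoothness the weights must have for this to be true. Unlike the classes above, the condition is sensitive to the additive structure of the weights and exponents.

Section 2 contains the definitions and statements. Section 3 collects auxiliary facts, and Section 4 develops the properties of the new class. The main theorem is proved in Section 5, its sharpness in Section 6, and the result on Cantor weights in Section 7.

Throughout, given $(x,t)\in\mathbb R^2$, we put
$$x_0=x,\qquad x_1=x-t,\qquad x_2=x-\alpha t .$$
Any two of $x_0,x_1,x_2$ form a linear coordinate system on $\mathbb R^2$. The mean of $f$ over an interval $I$ is $\langle f\rangle_I$. The symbol $\mathbb E_I$ denotes the mean in $t$ over $\{|I|/2<|t|\le |I|\}$. For $x\in I$ and such $t$, all three points lie in the concentric dilate $I^*=(3+2|\alpha|)I$. Constants implied by $\lesssim$ and $\approx$ may depend on $\alpha$, the exponents, the weights and other fixed parameters, but not on the functions or the intervals.

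## 2. Main results

For an exponent $p(\cdot)$, let
$$\|f\|_{p(\cdot)}=\inf\Big\{\lambda>0:\int|f/\lambda|^{p(x)}dx\le1\Big\},$$
and let $p_-$ be the infimum of $p(\cdot)$. We work with two exponents $p_1(\cdot),p_2(\cdot)$ and write
$$\theta_j=1/p_j,\qquad \theta=\theta_1+\theta_2=1/p .$$
We always assume that $\kappa\le\theta_j\le1-\kappa$ for some $\kappa\in(0,1/4]$, and that the exponents are log-Hölder continuous:
$$
|\theta_j(x)-\theta_j(y)|\le\frac{C_0}{\log(e+1/|x-y|)},\qquad |\theta_j(x)-\theta_{j,\infty}|\le\frac{C_0}{\log(e+|x|)} .\tag{2.1}
$$
A weight is a measurable function with values in $(0,\infty)$. For $\vec w=(w_1,w_2)$ we put $w=w_1w_2$ and $\vec w^{\,\sigma}=(w_1^\sigma,w_2^\sigma)$.

The letter $T$ stands for any of $|H|$, $H^*$, $\mathcal M$. We study the inequality
$$
\|wT(f_1,f_2)\|_{p(\cdot)}\lesssim\|f_1w_1\|_{p_1(\cdot)}\|f_2w_2\|_{p_2(\cdot)},\qquad f_1,f_2\in L^\infty_c. \tag{2.2}
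$$

Call the exponents *admissible* for $T$ if $T:L^{1/a_1}\times L^{1/a_2}\to L^{1/(a_1+a_2)}$ for all constant pairs $(a_1,a_2)$ in a neighborhood of the closure of the range of $(\theta_1,\theta_2)$. By Theorem 3.1 this holds for all three operators whenever $p_->2/3$. When $\alpha=-1$, the preprints [1, 21, 22] make all our exponents admissible for $\mathcal M$ and $H$. None of our proofs depends on those preprints.

**Definition 2.1.** For an interval $I$ let
$$A_I(f_1,f_2)(x)=\chi_I(x)\,\mathbb E_I|f_1(x_1)f_2(x_2)| .$$
We say that $\vec w\in\mathcal B_{\vec p(\cdot)}$ if, for all measurable $f_1,f_2$,
$$\sup_I\|wA_I(f_1,f_2)\|_{p(\cdot)}\lesssim\|f_1w_1\|_{p_1(\cdot)}\|f_2w_2\|_{p_2(\cdot)} .$$

**Definition 2.2.** A weight $v$ is *logarithmically smooth in measure* of order $\gamma>0$, written $v\in LM_\gamma$, if there are constants $K,C$ such that for every interval $J$ and every $h\ne0$,
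$$
\big|\{x\in J:|\log v(x+h)-\log v(x)|>K\}\big|\le\frac{C|J|}{\log(e+|J|/|h|)^{\gamma}} .
$$
Let $LM_\infty=\bigcap_\gamma LM_\gamma$.

**Remark 2.3.** These classes are closed under products and real powers. The class $LM_\infty$ contains:

- all weights bounded above and below;
- all powers of the distance to a porous set;
- all $v$ with $\langle|\log v(\cdot+h)-\log v|\rangle_J\lesssim(|h|/|J|)^\varepsilon$ for some $\varepsilon>0$ and all $|h|\le|J|$.

Our main result is the following. As usual, $\sigma'=\sigma/(\sigma-1)$.

**Theorem 2.4.** *Let the exponents be admissible for $T$.*

1. *If (2.2) holds, then $\vec w\in\mathcal B_{\vec p(\cdot)}$.*
2. *If $\vec w^{\,\sigma}\in\mathcal B_{\vec p(\cdot)}$ for some $\sigma>1$, and $w_1,w_2\in LM_\gamma$ with $\gamma>16\sigma'/\kappa$, then (2.2) holds.*

Applying this to powers of a fixed pair gives at once:

**Corollary 2.5.** *Let the exponents be admissible for $T$, and let $w_1,w_2\in LM_\infty$. Then, with $\sup\emptyset=0$,*
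$$\sup\{\tau>0:\ (2.2)\text{ holds for }\vec w^{\,\tau}\}=\sup\{\tau>0:\ \vec w^{\,\tau}\in\mathcal B_{\vec p(\cdot)}\}.$$

The relation between $\gamma$ and $\sigma'$ is the correct one, up to a constant factor. For $p_1=p_2=3$, Theorem 2.4 asks for $\gamma>64\sigma'$. The next result shows that $\gamma=\sigma'/64$ is not enough.

**Theorem 2.6.** *Let $\alpha=-1$ and $p_1=p_2=3$. Let $\gamma\ge1$ be an integer, and let $\sigma'=64\gamma$. There exist $w_1,w_2\in LM_\gamma$ with $\vec w^{\,\sigma}\in\mathcal B_{\vec p}$ such that (2.2) fails for each of $H$, $H^*$ and $\mathcal M$.*

In the two applications the conditions are explicit and exact.

**Theorem 2.7.** *Let the exponents be admissible for $T$. Then $T:L^{p_1(\cdot)}\times L^{p_2(\cdot)}\to L^{p(\cdot)}$ if and only if*
$$
\frac1{p_1(x-t)}+\frac1{p_2(x-\alpha t)}\le1+\frac1{p(x)}\qquad\text{for all }x,t\in\mathbb R. \tag{2.3}
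$$

**Remark 2.8.** Condition (2.3) is nonlocal and has no counterpart in [5]. It can fail for smooth exponents with $p_->1$, for which every bilinear Calderón–Zygmund operator is bounded. For example, take $\alpha=-1$ and let $(\theta_1,\theta_2)$ equal $(0.8,0.1)$, $(0.1,0.1)$, $(0.1,0.8)$ at $-1,0,1$, respectively.

For the second application, let $\mathcal C$ be the middle-third Cantor set, $s=1-\log2/\log3$, and $d(x)=\min(\operatorname{dist}(x,\mathcal C),1)$. For constant exponents, the weights $w_j=d^{a_j}$ satisfy the condition $\mathcal A_{\vec p}$ of [5, 15] exactly when
$$
a_1<s/p_1',\qquad a_2<s/p_2',\qquad a_1+a_2>-s/p. \tag{2.4}
$$

**Theorem 2.9.** *Let $1<p_1,p_2,p<\infty$ be constant, and let $w_j=d^{a_j}$. If $\alpha$ is irrational, then (2.2) is equivalent to (2.4). If $\alpha$ is rational, then (2.2) fails for some $a_1,a_2$ satisfying (2.4).*

**Remark 2.10.** Theorem 2.4 is not a characterization of all weights. We make no claim about sufficiency at $\sigma=1$. By Theorem 2.6, rougher weights require a different condition.

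## 3. Preliminaries

### Unweighted bounds

Cancellation enters our proof of sufficiency only through admissibility, and hence through the following result.

**Theorem 3.1** ([14], [13, Theorems 1.1 and 1.5]). *If $1<q_1,q_2<\infty$ and $1/q=1/q_1+1/q_2<3/2$, then $H$, $H^*$ and $\mathcal M$ map $L^{q_1}\times L^{q_2}$ into $L^q$.*

In particular, the principal value exists a.e. for $f_j\in L_c^\infty$. Each $T$ is subadditive in each argument. It is also countably subadditive a.e. when the arguments are cut along countable partitions; for $H$ this follows from continuity on $L^2\times L^2$. Moreover,
$$
T(f_1,f_2)(x)\le\int|f_1(x_1)f_2(x_2)|\,\frac{dt}{|t|}. \tag{3.1}
$$

### Elementary inequalities

Our exponents are bounded, so $\|f\|_{p(\cdot)}\lesssim1$ if and only if $\int|f|^{p(x)}dx\lesssim1$; see [3]. For $u,v\ge0$ and $0\le\beta<1$, the inequality of the means gives
$$\|u^\beta v^{1-\beta}\|_{p(\cdot)}\le\|u\|_{p(\cdot)}^\beta\|v\|_{p(\cdot)}^{1-\beta}.\tag{3.2}$$

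The next lemma is a pointwise form of Young's convolution inequality.

**Lemma 3.2.** *Let $a_1,a_2\in(0,1)$, $u_1,u_2\ge0$ and $V>0$. Then*
$$
u_1^{a_1}u_2^{a_2}\le\begin{cases}1+u_1+u_2,&a_1+a_2\le1,\\ V^{a_1+a_2-1}(u_1+u_2+u_1u_2/V),&a_1+a_2>1.\end{cases}
$$

*Proof.* The first case is clear. In the second, the left side equals
$$V^{a_1+a_2-1}(u_1u_2/V)^{a_1+a_2-1}u_1^{1-a_2}u_2^{1-a_1}.$$
The last three exponents are positive and sum to $1$. ∎

**Lemma 3.3** (Carleson). *Let $c_I,\lambda_I\ge0$ be indexed by the dyadic intervals. If $\sum_{I\subset J}c_I\le C|J|$ for every dyadic $J$, then $\sum_Ic_I\lambda_I\le C\int\sup_{I\ni x}\lambda_I\,dx$.*

For finite families this follows by applying the hypothesis to the maximal intervals with $\lambda_I>u$ and integrating in $u$. The general case follows by taking limits.

## 4. Properties of $\mathcal B_{\vec p(\cdot)}$ weights

We first prove part (1) of Theorem 2.4.

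**Proposition 4.1.** *If (2.2) holds, then $\vec w\in\mathcal B_{\vec p(\cdot)}$.*

*Proof.* By monotone convergence we may take $0\le f_j\in L_c^\infty$. Fix $I$, and partition $3I$ into $12$ intervals $J$ of length $|I|/4$.

Suppose that $x\in I$ and $A_I(f_1\chi_J,f_2)(x)\neq0$. Then $x-y$ has constant sign for $y\in J$, and $|I|/4\le|x-y|\le5|I|/4$. Hence $A_I(f_1\chi_J,f_2)\lesssim T(f_1\chi_J,f_2)$ for each choice of $T$. Sum over $J$ and apply (2.2). ∎

**Proposition 4.2.** *If $\mathcal B_{\vec p(\cdot)}$ is not empty, then (2.3) holds.*

*Proof.* Let $\vec w\in\mathcal B_{\vec p(\cdot)}$. By continuity it is enough to prove (2.3) for a.e. $(x,t)$. So we may assume that $t\ne0$, and that $x_0,x_1,x_2$ are density points of a set $G$ on which $w_1^{\pm1}$ and $w_2^{\pm1}$ are bounded.

Let $I$ have center $x$ and length $4|t|/3$. Let $f_j$ be the indicator of $\{y\in G:|y-x_j|<(2+|\alpha|)\varepsilon\}$. Among the pairs $(x',t')$ with $|x'-x|<\varepsilon$ and $|t'-t|<\varepsilon$, all but a set of measure $o(\varepsilon^2)$ have their three points in $G$. Thus, for small $\varepsilon$, we have $A_I(f_1,f_2)\ge\varepsilon/|I|$ on a subset of $G\cap(x-\varepsilon,x+\varepsilon)$ of measure at least $\varepsilon$. Definition 2.1 gives
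$$\varepsilon^{1+\theta(x)}\le\varepsilon^{\theta_1(x_1)+\theta_2(x_2)+o(1)} .$$
Let $\varepsilon\to0$. ∎

To treat Theorems 2.4 and 2.7 together, we make the following assumption until the end of Section 5:
$$
\begin{gathered}\text{(2.3) holds, and either }\ \vec w^{\,\sigma}\in\mathcal B_{\vec p(\cdot)}\text{ and }\beta=1/\sigma<1,\\ \text{or }\ w_1=w_2=1\text{ and }\beta=0.\end{gathered}\tag{4.1}
$$
In the second case, every factor raised to the power $\beta$ is to be omitted.

For $D\subset\mathbb R^2$, let $A_I^D$ denote $A_I$ with $\chi_D(x,t)$ inserted in the mean. The next result controls the configurations that meet the region where the exponents differ from their limits.

**Proposition 4.3.** *Assume (4.1) and fix $\ell>0$. For $b\ge1$, let $D(b)$ be the set of $(x,t)$ with $\min_i|x_i|\le b$. If $L=|I|\ge\ell$, then*
$$\|wA_I^{D(b)}(f_1,f_2)\|_{p(\cdot)}\lesssim(b^2L^{-\kappa})^{1-\beta}\|f_1w_1\|_{p_1(\cdot)}\|f_2w_2\|_{p_2(\cdot)} .$$

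*Proof.* By Hölder's inequality in $t$,
$$wA_I^{D}(g_1/w_1,g_2/w_2)\le\big(w^\sigma A_I(g_1/w_1^\sigma,g_2/w_2^\sigma)\big)^\beta A_I^{D}(g_1,g_2)^{1-\beta}.$$
In view of (3.2), it suffices to treat the unweighted case. We may then assume that $0\le f_j\le F^{\theta_j}$ with $\int F\le2$.

Let $W(x)=1+\int F(x_1)F(x_2)\,dt$, so that $\int(W-1)\lesssim1$. Apply Lemma 3.2 with $a_j=\theta_j(x_j)$. If $a_1+a_2\le1$, take $u_j=LF(x_j)$. Otherwise take $u_j=F(x_j)$ and $V=W(x)$, and use (2.3). Averaging in $t$ gives
$$A_I(f_1,f_2)(x)\lesssim L^{-\kappa}W(x)^{\theta(x)} .$$
Since $\theta<2$, the part of $A_I(f_1,f_2)$ on $\{|x|\lesssim b\}$ has norm $\lesssim b^2L^{-\kappa}$. This handles the pairs with $|x_0|\le b$. It also handles all of $D(b)$ when $L\le C_1b$, for any fixed $C_1$.

Now let $L>C_1b$ with $C_1$ large, and consider the pairs with $|x_1|\le b$. The case $|x_2|\le b$ is symmetric. The points $x_0$ and $x_2=(1-\alpha)x+\alpha x_1$ lie in $\Omega=\{|y|\ge cL\}$, where $c=c(\alpha)>0$.

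Put $1/r=\theta_{2,\infty}+\kappa/2<1$. By (2.1), on $\Omega$ we have $\theta_2\le1/r\le\theta$ and $L^{\theta_j}\approx L^{\theta_{j,\infty}}$. Therefore
$$f_2\lesssim L^{-\theta_{2,\infty}}(1+LF)^{1/r}\ \text{ on }\Omega,\qquad \int_{-b}^bf_1\le\int_{-b}^b(1+F)\lesssim b .$$
By Minkowski's inequality, the contribution of these pairs is at most $bL^{-1-\theta_{2,\infty}}G^{1/r}\chi_{I\cap\Omega}$, for some $G$ with $\langle G\rangle_I\lesssim1$. As $\theta_{1,\infty}\le1-\kappa$, this is
$$\lesssim bL^{-\kappa}\big((1+G)/L\big)^{\theta}\chi_I ,$$
which has norm $\lesssim bL^{-\kappa}$. ∎

## 5. Proof of Theorems 2.4 and 2.7

Necessity in both theorems follows from Propositions 4.1 and 4.2. By Proposition 4.2, the hypotheses for sufficiency imply (4.1) in both theorems.

We will apply the unweighted bounds where the weights and exponents are nearly the same at $x_0,x_1,x_2$, and discard the cancellation elsewhere. For power weights, a splitting of this kind goes back to Stein [20]. Trading a power of the weight for decay is familiar from [9]. The freezing of log-Hölder exponents follows [8, 3]. The encoding of variable norms by one integrable function is related to the criterion in [10].

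We start with a reduction. Let $f_j\in L^\infty_c$ satisfy $\|f_jw_j\|_{p_j(\cdot)}\le1$, and suppose that $\|wT(f_1,f_2)\|_{p(\cdot)}>\Lambda>0$. Choose $F_0$ with $0\le F_0\le(wT(f_1,f_2)/\Lambda)^{p(\cdot)}$ and $\int F_0=1$. Set
$$F=F_0+|f_1w_1|^{p_1(\cdot)}+|f_2w_2|^{p_2(\cdot)}+(1+|x|)^{-2}.$$
Then $\int F\le5$ and $|f_j|\le F^{\theta_j}/w_j$. For $g\ge0$ define
$$S(g)=\int F^{1-\theta/2}(wg)^{1/2}\,dx .$$
This functional is countably subadditive. Since $F^{1-\theta/2}u^{1/2}\le F+u^{p(\cdot)}$, it satisfies
$$S(g)\le6\|wg\|_{p(\cdot)}^{1/2}.\tag{5.1}$$
The choice of $F_0$ gives $S(T(f_1,f_2))\ge\Lambda^{1/2}$. It therefore suffices to prove that $S(T(f_1,f_2))\lesssim1$.

Next we fix the sets on which the exponents can be frozen. For a dyadic interval $I$ with center $z_I$, let
$$b_I=R(1+|I|)^{\kappa/4},\qquad X_I=2+|I|+|I|^{-1}+|z_I|,$$
$$\Omega_I=\begin{cases}I^*,&|I|<\ell,\\ I^*\setminus[-b_I,b_I],&|I|\ge\ell.\end{cases}$$
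If $\ell$ is small and $R$ is large, then
$$
|\theta_j(y)-\theta_j(z)|\le\min\Big(\frac18,\frac{C}{\log X_I}\Big),\qquad y,z\in\Omega_I. \tag{5.2}
$$
For $|I|<\ell$ this follows by combining the two inequalities in (2.1). For $|I|\ge\ell$ it follows from the second, because $\log X_I\lesssim\log(e+|y|)$ on $\Omega_I$. Fix such $\ell$ and $R$.

We now decompose the operator. Let $n(y)=\lfloor\log_2F(y)\rfloor$ and $E_k=\{y:n(y)=k\}$. For integers $N\ge1$ define
$$\Phi_N=(\log w_1,\ \log w_2,\ N\theta_1,\ N\theta_2):\mathbb R\to\mathbb R^4,$$
and give $\mathbb R^4$ the maximum norm. Let $K$ be a large constant, independent of $F$, to be chosen below. For $m\in\mathbb Z^4$, let $G_{N,m}$ and $G^*_{N,m}$ be the preimages under $\Phi_N$ of $m+[0,1)^4$ and $m+[-K,K+1]^4$, respectively.

Call $(x,t)$ *bad* if, for $N=1+\max_i|n(x_i)|$,
$$|\Phi_N(x_j)-\Phi_N(x)|>K\quad\text{for }j=1\text{ or }j=2 .$$
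Let $D_I$ be the set of bad pairs with $x\in I$, $|I|/2<|t|\le|I|$ and $x_0,x_1,x_2\in\Omega_I$.

Given $\vec n=(n_0,n_1,n_2)\in\mathbb Z^3$ and $m\in\mathbb Z^4$, put $N=1+\max_i|n_i|$ and
$$Q_0=E_{n_0}\cap G_{N,m},\qquad Q_j=E_{n_j}\cap G^*_{N,m}\quad(j=1,2).$$
Split $f_j=\sum_{n_j}f_j\chi_{E_{n_j}}$. For $x\in Q_0$, split $f_j\chi_{E_{n_j}}$ further into its parts on and off $G_{N,m}^*$. To the terms containing a part off $G^*_{N,m}$ apply (3.1); only bad pairs contribute to these. We obtain $S(T(f_1,f_2))\lesssim S_1+S_2+S_3$, where
$$S_1=\sum_{\vec n,m}S\big(\chi_{Q_0}T(f_1\chi_{Q_1},f_2\chi_{Q_2})\big),$$
$$S_2=\sum_{|I|\ge\ell}S\big(A_I^{D(b_I)}(f_1,f_2)\big),\qquad S_3=\sum_IS\big(A_I^{D_I}(f_1,f_2)\big).$$
The last two sums run over dyadic intervals.

### The estimate for $S_1$

Choose $\varepsilon>0$ so that the constant exponent bounds for $T$ hold at all pairs within $2\varepsilon$ of the range of $(\theta_1,\theta_2)$, and so that these pairs lie in $(0,1)^2$.

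Fix $\vec n$, $m$ and a point $z\in G_{N,m}$, and let $\vartheta_j=\theta_j(z)$. On $G_{N,m}^*$ we have $w_j\approx w_j(z)$ and $2^{n_i\theta_j}\approx2^{n_i\vartheta_j}$. Choose $a_j\in\varepsilon\mathbb Z$ with
$$\varepsilon\le|a_j-\vartheta_j|\le2\varepsilon,\qquad(a_j-\vartheta_j)(n_j-n_0)\ge0 .$$
Only finitely many pairs $(a_1,a_2)$ occur, so the corresponding norms of $T$ are uniformly bounded.

Put $a=a_1+a_2$, $\vartheta=\vartheta_1+\vartheta_2$ and $\mu_i=2^{n_i}|Q_i|$. By Hölder's inequality, the term of $S_1$ indexed by $(\vec n,m)$ is at most a constant times
$$
\begin{aligned}
&2^{n_0(1-\vartheta/2)}|Q_0|^{1-a/2}\prod_{j=1}^2\big(2^{n_j\vartheta_j}|Q_j|^{a_j}\big)^{1/2}\\
&\qquad=\mu_0^{1-a/2}\mu_1^{a_1/2}\mu_2^{a_2/2}\prod_{j=1}^22^{-(a_j-\vartheta_j)(n_j-n_0)/2}\\
&\qquad\le(\mu_0+\mu_1+\mu_2)\,2^{-\varepsilon(|n_1-n_0|+|n_2-n_0|)/2}.
\end{aligned}
$$
For fixed $\vec n$ the sets $G^*_{N,m}$ have bounded overlap, so $\sum_m\mu_i\lesssim\int_{E_{n_i}}F$. Summing in $\vec n$ gives $S_1\lesssim\int F\lesssim1$.

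### The estimate for $S_2$

For each dyadic length $L\ge\ell$, only $O(1+b_I/L)=O(1)$ intervals contribute. By (5.1) and Proposition 4.3,
$$S_2\lesssim\sum_{L\ge\ell\ \text{dyadic}}L^{-\kappa(1-\beta)/4}\lesssim1 .$$

### The estimate for $S_3$

Put
$$\delta=\kappa(1-\beta)/8,\qquad\nu=1-\beta-\delta,\qquad d_I=|D_I|/|I|^2 .$$
We first choose $K$ so that
$$
\sum_{I\subset J}d_I^{\delta/2}|I|\lesssim|J|\qquad\text{for every dyadic }J. \tag{5.3}
$$

On $I^*$ we have $F\gtrsim X_I^{-2}$. Suppose that $x_i\in\Omega_I$ and $F(x_i)\le X_I^2$ for $i=0,1,2$. Then $N=1+\max_i|n(x_i)|\lesssim\log X_I$. By (5.2), the last two coordinates of $\Phi_N(x_j)-\Phi_N(x)$ are bounded by a constant independent of $F$ and $I$. Take $K$ larger than this constant, and larger than the constants $K$ in Definition 2.2 for $w_1$ and $w_2$.

Every pair in $D_I$ is then of one of two kinds. Either $F(x_i)>X_I^2$ for some $i$, or $|\log w_l(x_j)-\log w_l(x)|>K$ for some $j,l\in\{1,2\}$. Accordingly, write $d_I\le d_I'+d_I''$.

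By Chebyshev's inequality,
$$d_I'\lesssim|I|^{-1}X_I^{-2}\le\min(|I|,|I|^{-1}),$$
so $d_I'$ satisfies (5.3). In the unweighted case $d_I''=0$. Otherwise, Definition 2.2 with $h=-t$ and $h=-\alpha t$ gives
$$\sum_{I\subset J,\ |I|=2^{-k}|J|}d_I''|I|\lesssim(1+k)^{-\gamma}|J| .$$
By Jensen's inequality, the same sum with $(d_I'')^{\delta/2}$ in place of $d_I''$ is $\lesssim(1+k)^{-\gamma\delta/2}|J|$. Since $\gamma\delta/2=\gamma\kappa/(16\sigma')>1$, we may sum in $k$. This proves (5.3).

Now let $\lambda_I=\langle F^{1/(1+\delta)}\rangle_{I^*}^{1+\delta}$. We claim that
$$
S\big(A_I^{D_I}(f_1,f_2)\big)\lesssim d_I^{\delta/2}\lambda_I|I| . \tag{5.4}
$$
Granting this, we apply (5.3), Lemma 3.3, and the $L^{1+\delta}$ bound for the Hardy–Littlewood maximal operator $M$:
$$S_3\lesssim\int M(F^{1/(1+\delta)})^{1+\delta}\lesssim\int F\lesssim1 .$$

To prove (5.4), fix $I$ with $d_I>0$, and write $\lambda=\lambda_I$ and $D=D_I$. We have $X_I^{-2}\lesssim\lambda\lesssim X_I$. Hence (5.2) gives
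$$
\lambda^{\theta_j(y)}\approx\lambda^{\theta_j(z)},\qquad|I|^{\theta_j(y)}\approx|I|^{\theta_j(z)},\qquad y,z\in\Omega_I. \tag{5.5}
$$
Let $g=1+(F/\lambda)^{1/(1+\delta)}$. Then $\langle g\rangle_{I^*}=2$ and $F\le\lambda g^{1+\delta}$. Put
$$\omega=\frac{w(x)}{w_1(x_1)w_2(x_2)},\qquad\Gamma=g(x_1)^{\theta_1(x_1)}g(x_2)^{\theta_2(x_2)},\qquad q=1+\frac{2\delta}\nu .$$
Note that $\beta+\nu+\delta=1$ and $\beta+q\nu=1+\delta$. By (5.5) and Hölder's inequality, for $x\in I$,
$$
\begin{aligned}
wA_I^{D}(f_1,f_2)&\lesssim\lambda^{\theta}\,\mathbb E_I(\chi_D\,\omega\,\Gamma^{1+\delta})\\
&\le\lambda^\theta\big(\mathbb E_I\chi_D\,\omega^\sigma\Gamma\big)^\beta\big(\mathbb E_I\chi_D\Gamma^q\big)^\nu\big(\mathbb E_I\chi_D\big)^\delta .
\end{aligned}\tag{5.6}
$$
We bound the three means in turn.

For the first, apply the condition $\vec w^{\,\sigma}\in\mathcal B_{\vec p(\cdot)}$ to the functions $w_j^{-\sigma}(g/|I|)^{\theta_j}\chi_{\Omega_I}$, whose weighted norms are $\lesssim1$. By (5.5) the powers of $|I|$ cancel, and we get
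$$\mathbb E_I\chi_D\,\omega^\sigma\Gamma\le U^{\theta}\quad\text{for some }U\ge0\text{ with }\langle U\rangle_I\lesssim1 .$$
If $\beta=0$, set $U=0$.

For the second, let $V(x)=1+\mathbb E_I\,g(x_1)g(x_2)$, so that $\langle V\rangle_I\lesssim1$. Since $q\le1+\kappa/3$, the numbers $a_j=q\theta_j(x_j)$ are less than $1$. On $D$, (5.2) gives
$$a_1+a_2-1\le\theta(x)+\frac14+\frac{2\kappa}3-1\le\theta(x)-\frac12\le\frac34\theta(x).$$
Because $\mathbb E_I\,g(x_j)\lesssim1$, Lemma 3.2 yields $\mathbb E_I\chi_D\Gamma^q\lesssim V^{3\theta/4}$.

The third mean has average $d_I$ over $I$.

Let $Z=g+U+V+d_I^{-1}\mathbb E_I\chi_D$. Then $Z\ge1$ and $\langle Z\rangle_I\lesssim1$. Since $\beta+3\nu/4\le1-\nu/4$, inequality (5.6) becomes
$$wA_I^D(f_1,f_2)\lesssim d_I^\delta\,\lambda^\theta Z^{\theta(1-\nu/4)+\delta}.$$
Also, $F^{1-\theta/2}\le\lambda^{1-\theta/2}Z^{1-\theta/2+\delta}$ on $I$. Hence
$$F^{1-\theta/2}\big(wA_I^D(f_1,f_2)\big)^{1/2}\lesssim d_I^{\delta/2}\lambda\,Z^{1+3\delta/2-\nu\theta/8}.$$
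Finally, $\theta\ge2\kappa$ and $\nu\ge\frac{31}{32}(1-\beta)$, so $\nu\theta/8\ge3\delta/2$. The exponent of $Z$ is therefore at most $1$, and integration over $I$ gives (5.4). Both theorems are proved. ∎

## 6. Proof of Theorem 2.6

Here $\alpha=-1$. A *progression* is a triple $(z_0,z_1,z_2)$ with $z_1+z_2=2z_0$. We construct sets of integers whose progressions are spread over many scales, and place the singularities of the weights on them.

### The sets

Let $m$ be a large power of $2$, and put $n=m^3$ and $\Theta=nm^n$. For integers $a\in(n/4,n/2)$, let $\ell_a=nm^a$, and define subsets of $\mathbb Z\cap[0,\Theta)$ by
$$
\begin{aligned}
Z_{0,a}&=\{z\equiv a\ (\mathrm{mod}\ n):\ z\bmod m\ell_a\in[2\ell_a,3\ell_a)\},\\
Z_{1,a}&=\{z\equiv 2a\ (\mathrm{mod}\ n):\ z\bmod m\ell_a\in[0,\ell_a)\},\\
Z_2&=\{z\equiv0\ (\mathrm{mod}\ n)\}.
\end{aligned}
$$
Let $Z_i=\bigcup_aZ_{i,a}$ for $i=0,1$. The sets $Z_0,Z_1,Z_2$ are disjoint, $\#Z_0=\#Z_1\approx\Theta/m$, and $\#Z_2=\Theta/n$. In any progression in $Z_0\times Z_1\times Z_2$, the points $z_0$ and $z_1$ have the same index $a$, and $|z_0-z_1|>\ell_a$.

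We claim that for $r>0$ and nonnegative sequences $c_i$,
$$
\sum_{\substack{\text{progressions}\\|z_0-z_1|\le r}}\ \prod_{i=0}^2c_i(z_i)\lesssim\frac rn\prod_{i=0}^2\|c_i\|_{\ell^3}. \tag{6.1}
$$
Consider a family of progressions in which each point of $Z_i$ occurs at most $\Delta_i$ times. By Hölder's inequality, it contributes at most $(\Delta_0\Delta_1\Delta_2)^{1/3}\prod_i\|c_i\|_{\ell^3}$.

At most one index satisfies $\ell_a<r<m\ell_a$, and for it every $\Delta_i\lesssim r/n$. For the indices with $m\ell_a\le r$, taken together, we have $\Delta_0,\Delta_1\lesssim r/(nm)$ and $\Delta_2\lesssim r/m$. Since $n=m^3$, (6.1) follows.

### The weights

Let $D=m^{4\gamma}$ and $\rho=(Dn)^{-5}$. For each large dyadic $m$, form the *block* consisting of the three sets $\tau_m+DZ_i$. Here $\tau_m\in8\mathbb Z$ is chosen larger than $10D\Theta$ and larger than ten times every point of the earlier blocks. Let $Y_i\subset8\mathbb Z$ be the union over $m$ of the sets $\tau_m+DZ_i$. Every progression in $Y_0\times Y_1\times Y_2$ lies in a single block.

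If $|y-z|\le1/2$ for a point $z\in Y_i$ of block $m$, put
$$u_i(y)=\max(2|y-z|,\rho)^{-2/5}.$$
Elsewhere put $u_i(y)=1$. Define
$$v_1=u_0/u_1,\qquad v_2=1/u_2,\qquad w_j=v_j^{1/\sigma}.$$

We check that $u_i\in LM_\gamma$, which gives $w_j\in LM_\gamma$. Let $|h|=2^{-k}|J|$ with $k\ge1$; larger $h$ are trivial. If $|\log u_i(x+h)-\log u_i(x)|>1$, then $x$ or $x+h$ lies within $\min(|h|,1/2)$ of $Y_i$. Such points $x\in J$ therefore have measure $\lesssim\min(|h|,1)\,\#(Y_i\cap5J)$.

A block has at most $\min(1+5|J|/D,\Theta)$ points in $5J$. If $5J$ meets several blocks, then $|J|\gtrsim D$ for each of them. Since $\Theta\le2^{m^4/2}$, the proportion of such $x$ in $J$ is
$$\lesssim2^{-k}+\sum_m\min\big(m^{-4\gamma},2^{m^4/2-k}\big)\lesssim k^{-\gamma}.$$
The last step follows by splitting the sum at $m^4=k$.

### The averaging condition

By duality, $\vec v=\vec w^{\,\sigma}$ belongs to $\mathcal B_{\vec p}$ if, for $g_i\ge0$,
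$$
\int_I\mathbb E_I\Big[\omega\prod_{i=0}^2g_i(x_i)\Big]dx\lesssim\prod_{i=0}^2\|g_i\|_3,\qquad\omega=\frac{v_1(x)v_2(x)}{v_1(x_1)v_2(x_2)}. \tag{6.2}
$$
Use Young's convolution inequality on $I^*$ with exponents $(6/5,6/5,3)$, in any order, followed by Hölder's inequality. This proves (6.2) with $\omega$ replaced by $\phi(x_i)\psi(x_j)$, whenever $i\neq j$ and $\langle\phi^2\rangle_{I^*},\langle\psi^2\rangle_{I^*}\lesssim1$.

If $|I|<1$, then $I^*$ meets at most one of the unit intervals centered at points of $\bigcup_iY_i$. Thus $\omega\le u_i(x_i)/\inf_{I^*}u_i$ for one index $i$. Truncations of $|y|^{-4/5}$ are uniformly in $A_1$, so the preceding observation applies.

If $|I|\ge1$, we use $\omega\le\prod_iu_i(x_i)$ and $\langle u_i^2\rangle_{I^*}\lesssim1$. The same observation handles the pairs $(x,t)$ for which some $u_i(x_i)=1$.

For the remaining pairs, $|x_i-z_i|\le1/2$ for some $z_i\in Y_i$. Since $z_i\in8\mathbb Z$, these points form a progression, and $|z_0-z_1|\le2|I|$. Let $c_i(z)$ be the $L^3$ norm of $g_i$ on $[z-\frac12,z+\frac12]$. The integral of $u_i^3$ over such an interval is $\approx\rho^{-1/5}=Dn$. By Young's inequality with exponents $(3/2,3/2,3/2)$, each progression contributes
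$$\lesssim|I|^{-1}Dn\prod_ic_i(z_i).$$
Now apply (6.1) with $r=2|I|/D$, and sum over the blocks by Hölder's inequality. This proves (6.2).

### The lower bound

Fix a block. For $j=1,2$, let $f_j$ be the indicator of the $\rho/2$-neighborhood of its part of $Y_j$. Let $|x-z_0|\le\rho/8$, where $z_0\in Y_0$ has index $a$ and lies in the middle half of the block.

The set of $t$ with $f_1(x-t)f_2(x+t)=1$ consists of intervals of equal length $\approx\rho$, centered at the differences $z_0-z_1$ of the progressions through $z_0$. These centers form a $Dm\ell_a$-periodic set, restricted to a symmetric interval of length $\approx D\Theta$. One period consists of $\ell_a/n$ points in $(D\ell_a,3D\ell_a)$.

This period contributes $\gtrsim\rho/(Dn)$ to both $\mathcal M(f_1,f_2)(x)$ and $H(f_1,f_2)(x)$. For $H$, pair its translates by $kDm\ell_a$ and $-kDm\ell_a$. Each pair contributes $O(\rho/(Dnk^2m^2))$, and the unpaired intervals at the ends contribute $O(\rho\ell_a/(Dn\Theta))$. Hence $T(f_1,f_2)(x)\gtrsim\rho/(Dn)$ for large $m$.

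At such points $w(x)=\rho^{-2/(5\sigma)}$, while $w_j=\rho^{2/(5\sigma)}$ on the support of $f_j$. Consequently,
$$
\frac{\|wT(f_1,f_2)\|_{3/2}}{\|f_1w_1\|_3\|f_2w_2\|_3}\gtrsim\rho^{-6/(5\sigma)}\,\frac{\rho}{Dn}\Big(\frac nm\Big)^{1/3}=(Dn)^{-6/\sigma'}m^{2/3}\ge m^{2/3-42/64}.
$$
In the last step we used $Dn\le m^{7\gamma}$ and $\sigma'=64\gamma$. The right side tends to infinity with $m$. ∎

## 7. Proof of Theorem 2.9

Let $\mu$ be the Cantor measure, and let $\mathcal C_r$ be the $r$-neighborhood of $\mathcal C$. We need a result from Shmerkin's work on Furstenberg's intersection conjecture.

**Proposition 7.1** ([19, Theorem 6.2 and Lemma 1.7]). *Let $\eta$ be the self-similar measure, with equal weights, of $k$ maps $y\mapsto\lambda y+t_i$, where $1/k\le\lambda<1$. Suppose there is $c>0$ such that, for infinitely many $n$, the images of $0$ under the $k^n$ compositions of length $n$ are pairwise at distance at least $c^n$. Then $\eta(J)\lesssim_\varepsilon|J|^{1-\varepsilon}$ for all intervals $J$ and all $\varepsilon\in(0,1)$.*

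**Lemma 7.2.** *If $\tau$ is irrational, then uniformly in $u\in\mathbb R$ and $0<r,r'\le1$,*
$$|\{y\in\mathcal C_r:\tau y+u\in\mathcal C_{r'}\}|\lesssim_\varepsilon(rr')^{s-\varepsilon}.$$

*Proof.* The law $\eta$ of $z'-\tau z$ under $\mu\times\mu$ is self-similar, with four maps of ratio $1/3$. We check separation by the standard argument found in [11].

The differences at level $n$ have the form $2\cdot3^{-n}(k-\tau l)$, with integers $|k|,|l|<3^n$ not both zero. Suppose that for all large $n$ some such pair satisfied $|k_n-\tau l_n|<10^{-n}$. Then $l_n\neq0$ and $|k_nl_{n+1}-k_{n+1}l_n|<1$. Thus $k_n/l_n$ would be eventually constant and equal to $\tau$, which is impossible. So Proposition 7.1 applies to $\eta$.

We have $\chi_{\mathcal C_r}(y)\lesssim r^{s-1}\mu([y-2r,y+2r])$. By Fubini's theorem, the measure in question is
$$\lesssim(rr')^{s-1}\min(r,r')\,\eta(J)$$
for an interval $J$ of length $\approx\max(r,r')$. The lemma follows. ∎

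Put $a_0=-a_1-a_2$ and $\theta_0=1-\theta$. Then (2.4) says that $a_i<s(1-\theta_i)$ for $i=0,1,2$. By duality, $\vec w\in\mathcal B_{\vec p}$ if and only if, for $g_i\ge0$,
$$
\int_I\mathbb E_I\prod_{i=0}^2g_i(x_i)\,d(x_i)^{-a_i}\,dx\lesssim\prod_{i=0}^2\|g_i\|_{1/\theta_i}. \tag{7.1}
$$

For every $\alpha$, (2.2) implies (2.4). Indeed, it implies (7.1). Take $I$ large, and let two of the $g_i$ be indicators of suitable intervals far from $\mathcal C$. For the remaining index we find that $d^{-a_i}\in L^{1/(1-\theta_i)}(0,1)$, which means $a_i<s(1-\theta_i)$.

### Irrational slopes

The ratio $d(x+h)/d(x)$ lies in $[1/2,2]$ unless $x\in\mathcal C_{2|h|}$. Also, $|J\cap\mathcal C_{r}|\lesssim(r/|J|)^s|J|$. Hence $d\in LM_\infty$. The conditions (2.4) are open, so by Theorem 2.4 it suffices to show that they imply (7.1).

If $\operatorname{dist}(I^*,\mathcal C)\ge|I|$, then $d$ is comparable to a constant on $I^*$, and (7.1) follows from Hölder's inequality.

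Otherwise $d\lesssim\rho:=\min(|I|,1)$ on $I^*$. Since $\sum a_i=0$, we can label the indices $i,j,k$ so that $a_k\le0$. Let $E_0=I^*$, and for $m\ge1$ let $E_m=\{y\in I^*:d(y)\le3^{-m}\rho\}$. Then $|E_m|\lesssim3^{-ms}|I|$, and
$$\prod_ld(x_l)^{-a_l}\lesssim\sum_{m,m'\ge0}3^{ma_i^++m'a_j^+}\chi_{E_m}(x_i)\chi_{E_{m'}}(x_j),$$
where $a^+=\max(a,0)$.

Consider the region $\{x_i\in E_m,\ x_j\in E_{m'}\}$. Its slices with $x_i$, $x_j$ or $x_k$ fixed have measure at most a constant times, respectively,
$$3^{-m's}|I|,\qquad3^{-ms}|I|,\qquad3^{-(m+m')(s-\varepsilon)}|I| .$$
Only the last bound, for $m,m'\ge1$, needs comment. With $x_k$ fixed, $x_j$ is an affine function of $x_i$ with a fixed irrational slope. The part of $\mathcal C$ within distance $\rho$ of $I^*$ is covered by $O(1)$ translates of $3^{-l}\mathcal C$, where $3^{-l}\approx\rho$. So the bound follows from Lemma 7.2 by rescaling.

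By Hölder's inequality on each region, (7.1) holds with a constant at most a multiple of
$$\sum_{m,m'\ge0}3^{m(a_i^+-s(1-\theta_i)+\varepsilon)}\,3^{m'(a_j^+-s(1-\theta_j)+\varepsilon)}.$$
This is finite for small $\varepsilon$.

### Rational slopes

Let $\alpha=P/Q$ with $P,Q\in\mathbb Z$. Under $\mu\times\mu$, the law of $Qz'-Pz$ modulo $1$ is invariant and ergodic for multiplication by $3$, since it is a factor of a Bernoulli shift. Its first Fourier coefficient has modulus
$$\prod_{k\ge1}\big|\cos(2\pi P3^{-k})\cos(2\pi Q3^{-k})\big|\ne0 .$$
It is therefore not Lebesgue measure, and so its entropy is less than $\log3$. By the Shannon–McMillan theorem, there is $c>0$ such that, for $r=3^{-n}$, half the mass of the law of $Qz'-Pz$ lies in $O(r^{c-1})$ intervals of length $r$.

Choose $(x,t)$ with $x_1,x_2\in\mathcal C$, $t\ne0$, and $x=(x_2-\alpha x_1)/(1-\alpha)\notin\mathcal C$. For $\alpha<0$ we may take $(x_1,x_2)=(1/3,2/3)$, and for $\alpha>0$ we may take $(0,1)$. Let $I$ have center $x$ and length $4|t|/3$.

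Fix small basic pieces of $\mathcal C$, of the same generation, containing $x_1$ and $x_2$. Let $f_j$ be the indicator of the $n$-th stage in the construction of the $j$-th piece. Then $G=A_I(f_1,f_2)$ is supported where $w\approx1$, and $\int G\approx r^{2s}$.

By self-similarity, half of this integral comes from a set of measure $O(r^c)$. Hölder's inequality gives $\|wG\|_p\gtrsim r^{2s-c/p'}$. For $a_j>0$ we have $\|f_jw_j\|_{p_j}\lesssim r^{a_j+s/p_j}$. Letting $r\to0$, we see that $\vec w\in\mathcal B_{\vec p}$ requires
$$a_1+a_2\le\frac s{p_1'}+\frac s{p_2'}-\frac c{p'} .$$
This fails when each $a_j$ is slightly less than $s/p_j'$. By Proposition 4.1, so does (2.2). ∎
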